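\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\FF{\mathbb F}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\eps{\varepsilon}
\newcommand\thet{\vartheta}
\newcommand\Po{\mathrm{Po}}
\newcommand\Be{\mathrm{Be}}
\newcommand\pr{\mathrm P}
\newcommand\one{\mathbf 1}
\newcommand\wt{\operatorname{wt}}
\newcommand\rk{\operatorname{rk}}
\newcommand\dcore{d_{\mathrm{core}}}
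\newcommand\dloc{d_{\mathrm{loc}}}
\newcommand\dsat{d_{\mathrm{sat}}}

\begin{document}

\title{Locally tree-like XORSAT and the range of the replica symmetric solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cavity method computes the free energy of a sparse random factor graph from its local weak limit.
We determine, up to a constant factor, the density up to which the local limit alone justifies this computation for $k$-XORSAT.
Random instances are satisfiable and obey the Bethe formula up to average degree $(1-o_k(1))k$.
We show that for large $k$, from average degree $18\ln k$ onwards, there are instances with the same local limit in which every assignment violates a linear number of equations.
No such instances exist below the reconstruction threshold $(1+o_k(1))\ln k$.
The proof rests on explicit binary codes of positive rate and logarithmic girth in which the number of parity checks per bit is exponential in the length of a check.
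\end{abstract}

\maketitle

\section{Introduction}

A sparse random factor graph looks locally like a Galton--Watson tree, and the ``replica symmetric solution'' of statistical physics is a computation on that tree~\cite{pnas}.
One solves the Belief Propagation equations there and evaluates the Bethe free energy.
Nothing in this computation refers to the way in which the finite graph closes up at large distances.
It is therefore natural to ask when its outcome is correct for \emph{every} sequence of factor graphs with the given local limit, and when it depends on the graph being random.

The known proofs of the Bethe formula divide along this line.
Arguments based on correlation decay or on correlation inequalities apply to all locally tree-like sequences~\cite{DM,DMS}; see~\cite{MR} for a recent result under a spectral condition.
Coja-Oghlan, Perkins and Skubch~\cite{CPS} derived the formula for random factor graphs from the convergence of the Gibbs measures and a spatial mixing property, non-reconstruction.
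On random graphs one can go far beyond the reconstruction threshold~\cite{CKPZ}, and even into the phase of broken replica symmetry~\cite{Panchenko}, but those proofs use the randomness throughout.
Some dependence on the global structure is familiar: for instance, a bipartite graph can have a larger hard-core free energy than a random graph with the same local limit~\cite{SlySun}.
Such examples have \emph{more} good configurations than the random graph.
They leave open the possibility that the solutions of a random instance are forced by its local structure all the way up to the satisfiability threshold.

We settle this question, up to a constant factor in the density, for $k$-XORSAT, that is, for systems of linear equations over $\FF_2$ with $k$ variables each.
This model is a good test case because its thresholds are known and lie far apart.
In terms of the average degree $d$ of a variable, reconstruction sets in at $d\sim\ln k$, whereas random instances remain satisfiable and obey the Bethe formula up to $d\sim k$.
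Our main result is that \emph{the local limit determines satisfiability and the free energy only up to $d=\Theta(\ln k)$}.
For large $k$ and every $d\geq18\ln k$ we construct instances that have the same local weak limit as the random ones and in which every assignment violates a positive fraction of the equations (Theorem~\ref{Thm_main}).
Thus the reconstruction threshold is, to within a factor of $18+o_k(1)$, the limit of any argument that uses only local weak convergence.
We do not determine the optimal constant.

The proof has two parts.
Section~\ref{Sec_codes} is algebraic.
We construct finite groups with $q+1$ families of ``lines'' over $\FF_q$ that have no short cycles, and a space of functions of linear dimension whose restrictions to all lines have degree $O(\log q)$.
This gives parity check matrices of large girth and linear nullity whose column weight is exponential in their row weight.
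The exponential dependence is what produces the order $\ln k$.
In Section~\ref{Sec_xorsat} we hide the transpose of such a matrix inside an otherwise random instance without changing the local limit.

The arguments are elementary, but several of them have classical sources.
The girth bound comes from a free product, as in the work of Margulis~\cite{Margulis}.
Equation~\eqref{eqLang} is Lang's equation~\cite{Lang}.
The coefficient extraction that we apply to its solutions is an iterated Cartier operator~\cite{Cartier}, used in the manner of Frobenius proofs of global generation~\cite{Keeler}.
The guiding picture is the supersingular locus of a Hilbert modular surface, a tree-like configuration of rational curves~\cite{BG}.
Finally, the messages in Section~\ref{Sec_plant} are the Warning Propagation description of a core~\cite{CCKS}.

\subsection*{Notation and preliminaries}
A \emph{$(k,w)$-system} consists of a finite set of \emph{points} and a family of $w$-element subsets, the \emph{blocks}, such that each point lies in exactly $k$ blocks.
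Its \emph{girth} is that of the bipartite incidence graph.
Its \emph{code} is the space of $\FF_2$-valued functions on the points that sum to zero on every block.

If $M$ is a matrix or a vector over a commutative ring of characteristic two and $j$ is a power of two, then $M^{[j]}$ is obtained by raising each entry to the $j$th power.
This operation respects sums and products.
By Lucas' theorem, $\binom js$ is even whenever some binary digit of $s$ exceeds the corresponding digit of $j$.

We write $\Po(d)$ and $\Be(p)$ for the Poisson and Bernoulli distributions.
The size-biased version of $\Po(d)$ is $1+\Po(d)$, and
\begin{equation}\label{eqChernoff}
\pr[\Po(\lambda)\leq x]\leq\exp\bigl(-\lambda+x+x\ln(\lambda/x)\bigr)\qquad(0<x\leq\lambda).
\end{equation}
The symbol $o_k(1)$ refers to the limit $k\to\infty$.
In all other asymptotic notation $k$ and $d$ are fixed.

\section{Codes on coset graphs}\label{Sec_codes}

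\subsection{Twisted polynomials}
Fix integers $L\geq B\geq1$ and let $q=2^B$ and $\FF=\FF_q$.
For a commutative $\FF$-algebra $K$, consider the expressions $z=z_0+z_1\tau+\cdots+z_L\tau^L$ with coefficients $z_b\in K^{2\times2}$.
They form a ring under the rules
$$(M\tau^a)(N\tau^b)=MN^{[2^a]}\tau^{a+b},\qquad\tau^{L+1}=0.$$
The elements with $z_0=I$ form a group $\Gamma_L(K)$.
We set $z_b=0$ for $b<0$.
The group $\Gamma_L=\Gamma_L(\FF)$ has order $q^{4L}$.

For a non-zero column vector $v=(v_1,v_2)^\top\in\FF^2$ let $v^\perp$ be the row vector $(v_2,v_1)$, so that $v^\perp v'=\det(v,v')$.
Define
$$u_v(c)=I+c\,v\,(v^\perp)^{[2]}\tau\in\Gamma_L\qquad(c\in\FF).$$
Since $v^\perp v=0$, we have $u_v(c)u_v(c')=u_v(c+c')$.
We call $c\mapsto u_v(c)g$ the \emph{line} through $g\in\Gamma_L$ in direction $v$.
Multiplying $v$ by a scalar only rescales the parameter $c$, so there are $q+1$ directions.

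\begin{lemma}\label{Lemma_girth}
Let $1\leq\ell\leq L$, let $c_1,\ldots,c_\ell\in\FF\setminus\{0\}$, and let $v^{(1)},\ldots,v^{(\ell)}$ be non-zero vectors of which no two consecutive ones are proportional.
Then $u_{v^{(1)}}(c_1)\cdots u_{v^{(\ell)}}(c_\ell)\neq I$.
\end{lemma}
\begin{proof}
The coefficient of $\tau^\ell$ in the product is the non-zero matrix $v^{(1)}(v^{(\ell)\perp})^{[2^\ell]}$, multiplied by powers of the non-zero scalars $c_j$ and $\det(v^{(j)},v^{(j+1)})$.
\end{proof}

\subsection{Functions of low degree}
Let $\cC_r$ be the $\FF$-vector space of all $f:\Gamma_L\to\FF$ such that for all $v$ and $g$ the function $c\mapsto f(u_v(c)g)$ is given by a polynomial of degree at most $r$.
For $r$ much smaller than $q$ this amounts to about $q$ linear conditions per element of $\Gamma_L$.
Nevertheless, the space is large as soon as $r$ is of order $\log q$.

\begin{theorem}\label{Thm_code}
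For all $L\geq B\geq1$ we have $\dim\cC_{4B+10}\geq q^{-4B}|\Gamma_L|$.
\end{theorem}

The proof is in Section~\ref{Sec_proofcode}.
The factor $q^{-4B}$ does not depend on $L$.
We will use the theorem in the following form.

\begin{corollary}\label{Cor_system}
Let $w\geq32$ be a power of two and let $1\leq k\leq2^{w/4-3}$.
For infinitely many $M$ there is a $(k,w)$-system with $M$ points and girth $\Omega(\ln M)$ whose code has dimension at least $2^{-w^2/4}M$.
\end{corollary}
\begin{proof}
Let $B=w/4-3$.
Then $q\geq\max\{k,w\}$ and $4B+10=w-2$.
Choose $k$ pairwise non-proportional vectors $v$ and an additive subgroup $W\subset\FF$ of order $w$.
The points are the $M=q^{4L}$ elements of $\Gamma_L$, and the blocks are the cosets $\{u_v(c)g:c\in W\}$ for the chosen $v$.
Distinct blocks through a point have different directions.
Hence, by Lemma~\ref{Lemma_girth} we obtain a $(k,w)$-system of girth greater than $2L$.

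The polynomial $P(t)=\prod_{c\in W}(t-c)$ is additive, so its derivative is constant.
Expanding the identity $\sum_{c\in W}(t-c)^{-1}=P'(t)/P(t)$ in powers of $1/t$, we find that $\sum_{c\in W}c^l=0$ for $0\leq l\leq w-2$.
Thus every $f\in\cC_{w-2}$ sums to zero on every block.
The incidence matrix has the same rank over $\FF_2$ as over $\FF$.
Therefore, by Theorem~\ref{Thm_code} the code has dimension at least $2^{-4B^2}M\geq2^{-w^2/4}M$.
\end{proof}

\begin{example}
For $w=64$ and $k=8192$ there are $128$ parity checks per point, no bounded number of them is linearly dependent once $L$ is large, and yet the rate of the code is bounded away from zero.
\end{example}

Counting equations gives no information once $k\geq w$.
Indeed, over $\mathbb Q$ the nullity of the same matrices is then $o(M)$, by L\"uck's approximation theorem~\cite{Luck}.
Codes defined by low degree along lines are known to beat the equation count in several other settings.
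These include lifted codes on affine spaces~\cite{GKS}, the codes of Dinur, Liu and Zhang on coset complexes~\cite{DLZ}, and the algebraic expander codes of Kopparty and Tamo~\cite{KT}, which have positive rate for every fixed local rate.
Tan and Zhu~\cite{TZ} use Frobenius identities on graph covers for a similar purpose.
For our application we need fixed degrees, unbounded girth, positive rate and $k=\exp(\Omega(w))$ at the same time.
To our knowledge no earlier construction provides this.

\subsection{Proof of Theorem~\ref{Thm_code}}\label{Sec_proofcode}
The group $\Gamma_L$ is the set of solutions of $z^{[q]}=z$.
We deform this equation, so that every $g\in\Gamma_L$ becomes a power series in the deformation parameters.
The codewords will be Taylor coefficients of very high order of polynomials in this series.

Let $Q\geq4Lq$ be a power of $q$ and put $Q_a=Q/2^{a-1}$ for $1\leq a\leq B$.
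Let $X=(X_1,\ldots,X_B)$ be $2\times2$ matrices with indeterminate entries $X_{ij,a}$, and let
$$\cA=\FF[X_{ij,a}]\big/\bigl(X_{ij,a}^{Q_a}:i,j\in\{1,2\},\ 1\leq a\leq B\bigr).$$
The ideal $\fm$ generated by the variables is nilpotent.
The algebra $\cA$ has a basis of monomials, all of which divide
$$\Xi=\prod_{i,j,a}X_{ij,a}^{Q_a-1},\qquad\deg\Xi<8Q.$$
The elements annihilated by $\fm$ are exactly the scalar multiples of $\Xi$.
Let $T:\cA\to\FF$ extract the coefficient of $\Xi$.

\begin{fact}\label{Fact_AS}
Let $\fn$ be a nilpotent ideal of a commutative $\FF$-algebra, let $\rho\in\fn$ and let $c\in\FF$.
Then $y^q+y=\rho$ has exactly one solution in $c+\fn$, namely $y=c+\rho+\rho^q+\rho^{q^2}+\cdots$.
\end{fact}
\begin{proof}
The sum is finite and solves the equation.
The difference of two solutions is nilpotent and equals its own $q$th power, so it vanishes.
\end{proof}

The deformed equation is $z^{[q]}=(I+\sum_aX_a\tau^a)z$, that is,
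\begin{equation}\label{eqLang}
z_b^{[q]}+z_b=\sum_{a=1}^BX_a\,z_{b-a}^{[2^a]}\qquad(1\leq b\leq L).
\end{equation}
By Fact~\ref{Fact_AS} and induction on $b$, for every $g\in\Gamma_L$ there is a unique solution $z(X,g)\in\Gamma_L(\cA)$ that is congruent to $g$ modulo $\fm$.
The same is true if $X$ is replaced by any matrices with entries in $\fm$.
By uniqueness, every $\FF$-algebra endomorphism $\psi$ of $\cA$ satisfies
\begin{equation}\label{eqNatural}
\psi(z(X,g))=z(\psi(X),g).
\end{equation}
For a polynomial $h$ over $\FF$ in the $4L$ entries of $z$ we define
$$f_h:\Gamma_L\to\FF,\qquad g\mapsto T\bigl(h(z(X,g))\bigr).$$

\begin{lemma}\label{Lemma_interpolate}
Let $\Gamma'=\{g\in\Gamma_L:g_1=\cdots=g_B=0\}$.
Every function $\Gamma'\to\FF$ is the restriction of some $f_h$ with $\deg h\leq9Q$.
\end{lemma}
\begin{proof}
Let $g\in\Gamma'$ and $z=z(X,g)$.
By \eqref{eqLang} the matrices $z_1,\ldots,z_B$ do not depend on $g$, and $z_b\equiv X_b$ modulo $\fm^2$ for $1\leq b\leq B$.
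As $\fm$ is nilpotent, their entries generate the ideal $\fm$.
Let $h_0$ be a monomial in these entries that has the largest degree subject to $h_0(z)\neq0$.
Then $\deg h_0\leq\deg\Xi<8Q$.
Moreover, $\fm$ annihilates $h_0(z)$, whence $h_0(z)=\lambda\Xi$ for some $\lambda\neq0$ that does not depend on $g$.

Any function on $\Gamma'$ is given by a polynomial $h_1$ of degree at most $4L(q-1)\leq Q$.
Since $h_1(z)\equiv h_1(g)$ modulo $\fm$, the polynomial $h=\lambda^{-1}h_0h_1$ satisfies $h(z)=h_1(g)\Xi$.
Thus $f_h(g)=h_1(g)$.
\end{proof}

It remains to bound the degree of $f_h$ along lines.
This requires three changes of variables.

\begin{lemma}\label{Lemma_subst}
Each of the following substitutions defines an endomorphism $\psi$ of $\cA$, where the variables not mentioned stay fixed.
\begin{enumerate}[(i)]
\item For each $a$, apply an invertible linear map to the four entries of $X_a$.
Then $T\circ\psi$ is a non-zero multiple of $T$.
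\item Replace one variable $x=X_{ij,a}$ by $x+p$, where $p$ is a polynomial in the other variables with $p^{Q_a}=0$.
Then $T\circ\psi=T$.
\item Replace $\xi=X_{12,1}$ by $\xi+\xi^q$.
Then $T\circ\psi=T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The substitutions preserve the relations of $\cA$ because each $Q_a$ is a power of two.
In case (i), $\psi$ is an automorphism that preserves degrees, and $\Xi$ spans the component of top degree.
In case (ii), a translation does not change the coefficient of $x^{Q_a-1}$ in a polynomial in $x$ of degree less than $Q_a$.

For (iii) we must show that for $0\leq j<Q$ the coefficient of $\xi^{Q-1}$ in $(\xi+\xi^q)^j$ is $\one\{j=Q-1\}$.
This coefficient is $\binom js$ if $j+(q-1)s=Q-1$ for an integer $s\geq0$, and is zero if there is no such $s$.
The case $s=0$ is the case $j=Q-1$.
If $s>0$, let $2^e$ be the largest power of two that divides $s$.
Then $2^{e+1}$ divides both $Q$ and $qs$, so $j\equiv s-1\equiv2^e-1\pmod{2^{e+1}}$.
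Hence $\binom js$ is even by Lucas' theorem.
\end{proof}

\begin{lemma}\label{Lemma_degree}
If $\deg h\leq9Q$, then $f_h\in\cC_{4B+10}$.
\end{lemma}
\begin{proof}
We first reduce to a single direction.
Let $e=(1,0)^\top$ and $u=u_e$.
Given $v$, choose $S\in\mathrm{SL}_2(\FF)$ with $Se=v$ and let $\kappa(z)=SzS^{-1}$.
Then $\kappa(u(c))=u_v(c)$, because $e^\perp S^{-1}=v^\perp$.
On the coefficient of $\tau^b$ the map $\kappa$ acts by the invertible linear map $M\mapsto SM(S^{-1})^{[2^b]}$.
Letting it act on the $X_a$ in the same way, we have $z(\kappa X,\kappa g)=\kappa z(X,g)$.
By \eqref{eqNatural} and Lemma~\ref{Lemma_subst}(i), $f_h\circ\kappa$ is a scalar multiple of $f_{h\circ\kappa}$.
Since $\deg(h\circ\kappa)=\deg h$, it suffices to consider the lines $c\mapsto u(c)g$.

Fix $g$ and write $z_{i,b}$ for the $i$th row of $z_b$.
Left multiplication by $u(c)$ adds $c\,z_{2,b-1}^{[2]}$ to $z_{1,b}$ and leaves $z_{2,b}$ unchanged.
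We are going to solve \eqref{eqLang} along the entire line at once.
Let $\cA'\subset\cA$ be the subalgebra generated by all variables except $\xi=X_{12,1}$.
Let $t$ be a new indeterminate and let $\fn$ be the nilpotent ideal of $\cA'[t]$ generated by the variables of $\cA'$.
We define row vectors $y_{i,b}$ and $\tilde z_{i,b}$ over $\cA'[t]$, related by
\begin{equation}\label{eqTilde}
\tilde z_{1,b}=y_{1,b}+t\,y_{2,b-1}^{[2]},\qquad\tilde z_{2,b}=y_{2,b}.
\end{equation}
For $b\leq0$ let $y_{i,b}=g_{i,b}$.
For $b=1,\ldots,L$ in turn, let $y_{i,b}\equiv g_{i,b}\pmod\fn$ be the solutions provided by Fact~\ref{Fact_AS} of
\begin{align}
y_{1,b}^{[q]}+y_{1,b}&=\sum_{(j,a)\neq(2,1)}X_{1j,a}\,\tilde z_{j,b-a}^{[2^a]}+t^q\sum_jX_{2j,B}^2\,\tilde z_{j,b-B-1}^{[2q]},\label{eqRow1}\\
y_{2,b}^{[q]}+y_{2,b}&=\sum_{j,a}X_{2j,a}\,\tilde z_{j,b-a}^{[2^a]}.\label{eqRow2}
\end{align}
Here $j\in\{1,2\}$ and $1\leq a\leq B$.
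Equation \eqref{eqRow2} also holds for $b=0$, where both sides vanish.
From \eqref{eqTilde} and \eqref{eqRow2} we obtain
\begin{align*}
\tilde z_{1,b}^{[q]}+\tilde z_{1,b}
&=y_{1,b}^{[q]}+y_{1,b}+(t^q+t)\,y_{2,b-1}^{[2]}+t^q\bigl(y_{2,b-1}^{[q]}+y_{2,b-1}\bigr)^{[2]}\\
&=y_{1,b}^{[q]}+y_{1,b}+(t^q+t)\,\tilde z_{2,b-1}^{[2]}+t^q\sum_{j,a}X_{2j,a}^2\,\tilde z_{j,b-a-1}^{[2^{a+1}]}.
\end{align*}
When we insert \eqref{eqRow1}, its last sum cancels the terms with $a=B$, as $2^{B+1}=2q$.
Thus $\tilde z$ solves \eqref{eqLang} with $X$ replaced by $\tilde X$, where
\begin{equation}\label{eqXtilde}
\tilde X_{12,1}=t^q+t,\qquad\tilde X_{1j,a}=X_{1j,a}+t^qX_{2j,a-1}^2\quad(2\leq a\leq B),
\end{equation}
and all other entries of $\tilde X$ agree with those of $X$.

Next we bound the degree of $\tilde z$ in $t$.
Give the monomials of $\cA'[t]$ additive weights by setting
$$\wt(t)=1,\qquad\wt(X_{ij,a})=-2^a\,\one\{j=1\}-\frac q2\,\one\{i=2,\ a=B\}.$$
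An element has weight at most $x$ if all monomials that occur in it do.
We claim that all entries of all $y_{i,b}$ have weight at most $0$.
By \eqref{eqTilde} the entries of $\tilde z_{j,b}$ then have weight at most $\one\{j=1\}$.
The claim is clear for $b\leq0$.
If it holds for all indices below $b$, then each term $X_{ij,a}\tilde z_{j,b-a}^{[2^a]}$ has weight at most $0$, and the $j$th term of the last sum in \eqref{eqRow1}, including the factor $t^q$, has weight at most
$$q+2\bigl(-q\,\one\{j=1\}-q/2\bigr)+2q\,\one\{j=1\}=0.$$
So the right-hand sides of \eqref{eqRow1} and \eqref{eqRow2} have weight at most $0$.
By the formula in Fact~\ref{Fact_AS} the same is true of $y_{1,b}$ and $y_{2,b}$, which proves the claim.

Consequently, $h(\tilde z)$ has weight at most $9Q$.
Let $\Xi'\in\cA'$ be the monomial with $\Xi=\xi^{Q-1}\Xi'$, and let $\varphi(t)=\sum_j\varphi_jt^j\in\FF[t]$ be the coefficient of $\Xi'$ in $h(\tilde z)$.
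Since $2^aQ_a=2Q$ for every $a$,
\begin{equation}\label{eqDegree}
\deg\varphi\leq9Q-\wt(\Xi')<9Q+2\sum_{a=1}^B2^aQ_a+qQ_B=(4B+11)Q.
\end{equation}

Finally, fix $c\in\FF$ and substitute $t=c+\xi$, which maps $\cA'[t]$ to $\cA$.
Because $c^q=c$, this turns $\tilde X$ into $\psi_c(X)$, where $\psi_c$ is given by
$$\xi\mapsto\xi+\xi^q,\qquad X_{1j,a}\mapsto X_{1j,a}+(c+\xi)^qX_{2j,a-1}^2\quad(2\leq a\leq B).$$
The map $\psi_c$ is the substitution (iii) of Lemma~\ref{Lemma_subst} followed by substitutions of type (ii); the latter are admissible since $2Q_a=Q_{a-1}$.
Hence $T\circ\psi_c=T$.
Further, $\tilde z|_{t=c+\xi}$ is congruent to $u(c)g$ modulo $\fm$ by \eqref{eqTilde}, and therefore equals $z(\psi_c(X),u(c)g)$ by uniqueness.
Together with \eqref{eqNatural} this shows that
$$f_h(u(c)g)=T\bigl(h(\tilde z)|_{t=c+\xi}\bigr)=\text{the coefficient of $\xi^{Q-1}$ in }\varphi(c+\xi).$$
As $Q$ is a power of $q$ and $\xi^Q=0$, we have $(c+\xi)^Q=c$.
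Thus for $0\leq j<Q$ the coefficient of $\xi^{Q-1}$ in $(c+\xi)^{lQ+j}$ equals $c^l\,\one\{j=Q-1\}$, and so
$$f_h(u(c)g)=\sum_{l\geq0}\varphi_{lQ+Q-1}\,c^l.$$
The polynomial $\varphi$ does not depend on $c$, and by \eqref{eqDegree} only terms with $l\leq4B+10$ occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_code}]
By Lemmas~\ref{Lemma_interpolate} and~\ref{Lemma_degree} the restriction map $\cC_{4B+10}\to\FF^{\Gamma'}$ is onto, and $|\Gamma'|=q^{-4B}|\Gamma_L|$.
\end{proof}

\section{The Bethe formula on locally tree-like instances}\label{Sec_xorsat}

We now turn to XORSAT, using the language of factor graphs and local weak convergence as in~\cite{CPS}.
Throughout, $k\geq3$ and $d>0$.

\subsection{XORSAT instances}
An \emph{instance} $G$ is a factor graph with $n$ variable nodes and $m$ constraint nodes, in which each constraint $a$ carries an ordered $k$-tuple of variables and a bit $b_a$.
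The constraint requires that these variables sum to $b_a$ in $\FF_2$.
Thus $G$ is a linear system $A_G\sigma=b$ with an $m\times n$ matrix $A_G$.
For $\sigma\in\FF_2^n$ let $H_G(\sigma)$ be the number of violated constraints.
At inverse temperature $\beta\geq0$ the partition function and the Gibbs measure are
$$Z_\beta(G)=\sum_{\sigma\in\FF_2^n}e^{-\beta H_G(\sigma)},\qquad\mu_{G,\beta}(\sigma)=e^{-\beta H_G(\sigma)}/Z_\beta(G).$$
The uniform messages form a Belief Propagation fixed point.
When $m/n\to d/k$, its Bethe free energy is
$$\cB(d,\beta)=\ln2+\frac dk\ln\frac{1+e^{-\beta}}2.$$

\begin{fact}\label{Fact_rank}
Let $G_n$ have $n$ variables and $m=dn/k+o(n)$ constraints, and suppose that $\rk A_{G_n}=m-o(n)$.
Then $\min_\sigma H_{G_n}(\sigma)=o(n)$ and
\begin{equation}\label{eqBethe}
\lim_{n\to\infty}\frac1n\ln Z_\beta(G_n)=\cB(d,\beta)\qquad\text{for all }\beta\geq0.
\end{equation}
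\end{fact}
\begin{proof}
Delete $o(n)$ constraints so that the remaining $m'$ rows are linearly independent.
The resulting instance is satisfiable and has partition function $2^{n-m'}(1+e^{-\beta})^{m'}$.
Each deletion changes $\min H$ by at most one and $\ln Z_\beta$ by at most $\beta$.
\end{proof}

The \emph{random instance} has $\Po(dn/k)$ independent constraints, each with $k$ distinct uniformly random variables and a uniformly random bit.
There is a threshold $\dsat(k)=(1-o_k(1))k$ such that for $d<\dsat(k)$ its matrix has full row rank with high probability~\cite{CKKR,DGMMPR,DuboisMandler,PS}.
In this range the random instance is satisfiable and obeys \eqref{eqBethe}.
Much earlier, at
$$\dcore(k)=\min_{x>0}\frac x{(1-e^{-x})^{k-1}}=(1+o_k(1))\ln k,$$
a $2$-core appears, the solutions split into clusters, and reconstruction becomes possible~\cite{AM,IKKM,MRZ}.

\subsection{The local limit}
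Let $\thet_d$ be the law of the following random rooted factor graph.
The root is a variable.
Every variable has $\Po(d)$ constraints as children and every constraint has $k-1$ variables as children.
The order of the variables of each constraint and its bit are uniform, and all choices are independent.

Let $G_n$ be an instance with $n$ variables for each $n$.
We write $G_n\to\thet_d$ if $G_n$ has $dn/k+o(n)$ constraints and, for every $\ell$, the neighborhood of radius $2\ell$ of a uniformly random variable converges in distribution to that of the root under $\thet_d$.
Neighborhoods include the orders and the bits.
The random instance has this property in probability; see~\cite[Section~3.2]{CPS}.

\subsection{The locality threshold}
Let $\dloc(k)$ be the infimum of all $d$ for which some sequence $G_n\to\thet_d$ violates \eqref{eqBethe}.
The standard peeling argument gives a lower bound.

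\begin{proposition}\label{Prop_peel}
If $d<\dcore(k)$ and $G_n\to\thet_d$, then $\min_\sigma H_{G_n}(\sigma)=o(n)$ and \eqref{eqBethe} holds.
\end{proposition}

The random instance shows only that $\dloc(k)\leq k$.
Our main result is that the peeling bound has the correct order.

\begin{theorem}\label{Thm_main}
There is $k_0$ such that for all $k\geq k_0$ and $d\geq18\ln k$ there exist $\eps>0$ and sequences $G_n\to\thet_d$ and $G_n'\to\thet_d$ with the following properties for all large $n$.
\begin{enumerate}[(i)]
\item Every assignment violates at least $\eps n$ constraints of $G_n$.
\item The instance $G_n'$ has at least $2^{(1-d/k+\eps)n}$ solutions.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor_main}
For the sequences of Theorem~\ref{Thm_main} and all sufficiently large $\beta$,
$$\limsup_{n\to\infty}\frac1n\ln Z_\beta(G_n)<\cB(d,\beta)<\liminf_{n\to\infty}\frac1n\ln Z_\beta(G_n').$$
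In particular, $(1+o_k(1))\ln k\leq\dloc(k)\leq18\ln k$ for $k\geq k_0$.
\end{corollary}
\begin{proof}
The left-hand side is at most $\ln2-\beta\eps$ and the right-hand side is at least $(1-d/k+\eps)\ln2$, while $\cB(d,\beta)\to(1-d/k)\ln2$ as $\beta\to\infty$.
The lower bound on $\dloc(k)$ is Proposition~\ref{Prop_peel}.
\end{proof}

Thus a system with only $18n\ln k/k$ equations in $n$ unknowns can be far from solvable although it is locally indistinguishable from a random one.
The rank formula of~\cite{CEGHR} expresses the rank of a sparse \emph{random} matrix in terms of its degree distributions, and hence in terms of its local limit.
By Fact~\ref{Fact_rank} and Theorem~\ref{Thm_main}, this formula fails for general locally tree-like matrices on all but an $O(\ln k/k)$ fraction of the satisfiable range of densities.
Algebraic structure has also been hidden in expanding XOR instances in order to make them easy to decode~\cite{BLRS}.
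Here the task is different: we must match the Poisson local limit exactly, with far fewer equations than variables.

\begin{remark}
In the instances that we construct all connected components have size $o(n)$.
For even $k$ all Gibbs marginals are uniform by symmetry, and different components are independent.
So the Gibbs measures converge in the cut metric to an atom, which is the replica symmetry hypothesis of~\cite{CPS}.
Hence the Bethe formula proved there does not extend from random factor graphs to replica symmetric sequences with the same local limit.
\end{remark}

We have not tried to optimize the constant $18$.
Our method would give $\dloc(k)\sim\ln k$ only with a version of Corollary~\ref{Cor_system} in which $k$ is superexponential in $w$, and we do not know whether such systems exist.

\subsection{Proof of Proposition~\ref{Prop_peel}}
In each round remove all constraints that contain a variable occurring exactly once among the remaining constraints.
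The removed rows are linearly independent: in any non-empty set of them, a row that was removed earliest contains a variable that occurs in none of the others.

Let $p_0=1$ and $p_{j+1}=1-\exp(-dp_j^{k-1})$.
This sequence decreases to a fixed point of the recursion.
A positive fixed point $p$ would give $d=x/(1-e^{-x})^{k-1}$ with $x=dp^{k-1}$.
Hence $p_j\to0$ for $d<\dcore(k)$.
If a constraint survives $j$ rounds, then each of its variables lies in another constraint that survives $j-1$ rounds.
By induction, under $\thet_d$ the expected number of constraints at the root that survive $j$ rounds is at most $dp_j^k$.
Whether a constraint survives $j$ rounds is determined by a bounded neighborhood.
Therefore, if $G_n\to\thet_d$, then at least $(1-p_j^k)dn/k-o(n)$ constraints of $G_n$ are removed.
Letting $j\to\infty$, we see that Fact~\ref{Fact_rank} applies.\qed

\subsection{Proof of Theorem~\ref{Thm_main}}\label{Sec_plant}
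Let $k$ be large and let $w$ be the least power of two with $w\geq4\log_2k+12$.
Then
$$32\leq w<8\log_2k+24\leq11.6\ln k,$$
and Corollary~\ref{Cor_system} provides $(k,w)$-systems of unbounded girth whose codes have rate at least $\delta=2^{-w^2/4}$.
We will use the points of such a system as constraints and attach each block to a variable.
Every codeword then becomes a linear dependency among the rows.
Variables of degree less than $w$ cannot receive a block, so the construction has to take place inside the $w$-core of the limiting tree.
The following lemma says that this core exists.

\begin{lemma}\label{Lemma_fix}
For $k\geq k_0$ and $d\geq18\ln k$ there is $\pi\in(0,1]$ with $\pi=\pr[\Po(d\pi^{k-1})\geq w-1]$.
\end{lemma}
\begin{proof}
Let $\Phi(x)=\pr[\Po(dx^{k-1})\geq w-1]$ and $x_0=1-1/(100k)$.
Then $dx_0^{k-1}\geq17.8\ln k$.
Since $17.8-11.6-11.6\ln(17.8/11.6)>1.2$, the bound \eqref{eqChernoff} yields $\Phi(x_0)\geq1-k^{-1.2}\geq x_0$ for large $k$.
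As $\Phi$ is continuous and $\Phi(1)\leq1$, it has a fixed point in $[x_0,1]$.
\end{proof}

A \emph{star} is a node with half-edges, each of which has a \emph{type} $(\alpha,\gamma,s)\in\{0,1\}^3$.
We regard $\alpha$ as a message from the variable to the constraint and $\gamma$ as a message in the opposite direction.
A half-edge is \emph{marked} if $s=1$.
We need two random stars.
\begin{description}
\item[VAR] The variable star has $\Po(d)$ half-edges with independent incoming messages $\gamma_i\sim\Be(\pi^{k-1})$.
The outgoing messages are $\alpha_i=\one\{\sum_{j\neq i}\gamma_j\geq w-1\}$.
Let $J=\sum_j\gamma_j$.
If $J\geq w$, put $J'=w\lfloor J/w\rfloor>J/2$, and with probability $J/(2J')$ mark a uniformly random set of $J'$ of the half-edges with $\gamma_i=1$.
In all other cases mark nothing.
\item[CON] The constraint star has $k$ half-edges with independent incoming messages $\alpha_i\sim\Be(\pi)$.
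The outgoing messages are $\gamma_i=\prod_{j\neq i}\alpha_j$.
If all $\alpha_i$ equal one, then with probability $1/2$ mark all half-edges.
In all other cases mark nothing.
\end{description}
So the number of marked half-edges of a variable is a multiple of $w$, and a constraint is marked with probability $p=\pi^k/2$.
A star \emph{seen from a half-edge} is obtained by biasing by the number of half-edges and distinguishing a uniformly random one.

\begin{claim}\label{Claim_stars}
In both stars the type of the distinguished half-edge has the following law $\rho$: the messages $\alpha\sim\Be(\pi)$ and $\gamma\sim\Be(\pi^{k-1})$ are independent, and given them $s\sim\Be(\alpha\gamma/2)$.
Moreover, let $Y$ record the number of the other half-edges and their incoming messages.
Then the law of $Y$ given the type of the distinguished half-edge equals the law of $Y$ given only its outgoing message.
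\end{claim}
\begin{proof}
In the variable star there are $\Po(d)$ other half-edges.
In both stars the incoming message of the distinguished half-edge is independent of $Y$, and its outgoing message is a function of $Y$.
The outgoing message has the stated law, by Lemma~\ref{Lemma_fix} in the case of a variable.
The event $\alpha=\gamma=1$ means that $\gamma=1$ and $J\geq w$ in \textbf{VAR}, and that all $\alpha_i$ equal one in \textbf{CON}.
Hence in both cases $s\sim\Be(\alpha\gamma/2)$ given $Y$ and the incoming message.
Both assertions follow.
\end{proof}

Let $\boldsymbol T^\star$ be the multi-type branching process that starts from a variable star and continues as follows.
To each open half-edge it attaches an independent star of the opposite kind, seen from a half-edge and conditioned on that half-edge having the same type.

\begin{claim}\label{Claim_tree}
Without its types, $\boldsymbol T^\star$ has the law of the tree underlying $\thet_d$.
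\end{claim}
\begin{proof}
On each edge of $\boldsymbol T^\star$ retain only the message directed towards the root.
By Claim~\ref{Claim_stars} this yields a branching process in which the offspring of an edge is distributed as $Y$, conditioned on producing the message on that edge.

On the other hand, truncate the tree underlying $\thet_d$ at distance $2\ell$ from the root.
Let the variables at distance $2\ell$ send independent $\Be(\pi)$ messages, and compute the remaining messages towards the root by the rules in \textbf{VAR} and \textbf{CON}.
By Lemma~\ref{Lemma_fix}, the messages entering a constraint are independent $\Be(\pi)$ variables and those entering a variable are independent $\Be(\pi^{k-1})$ variables.
Exposing this tree from the root downwards therefore gives the first $2\ell$ generations of the same branching process.
\end{proof}

We now realize $\boldsymbol T^\star$ as the local limit of finite graphs.
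Let $\cH$ be a system from Corollary~\ref{Cor_system} with $M$ points, and let $N=\lceil kM/(dp)\rceil$.
Construct a random bipartite graph $\boldsymbol G$ in four steps.
\begin{description}
\item[PL1] Draw $N$ independent variable stars and $\lfloor(1-p)dN/k\rfloor$ independent constraint stars conditioned on being unmarked.
Add the $M$ points of $\cH$ as marked constraints.
\item[PL2] Split the marked half-edges of each variable into \emph{bundles} of size $w$.
Choose a uniformly random maximal matching between the bundles and the blocks of $\cH$.
For each matched pair, join the variable of the bundle to the $w$ points of the block.
\item[PL3] Independently for each unmarked type, choose a uniformly random maximal matching between the variable half-edges and the constraint half-edges of that type.
\item[PL4] Discard the unused variable half-edges.
For each unmatched block create a new variable joined to its points.
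For each unmatched constraint half-edge create a new variable of degree one.
\end{description}
Every constraint of $\boldsymbol G$ has degree $k$, and there are $m=dN/k+O(1)$ constraints.

\begin{lemma}\label{Lemma_lwc}
As $M\to\infty$, with high probability $\boldsymbol G$ has $N+o(N)$ variables.
For every $\ell$, the neighborhoods of radius $2\ell$ of two independent uniformly random variables are disjoint with high probability, and they converge jointly in distribution to those of the roots of two independent copies of $\boldsymbol T^\star$.
\end{lemma}
\begin{proof}
By Claim~\ref{Claim_stars} and the law of large numbers, for every unmarked type $\theta$ both sides have $d\rho(\theta)N+o(N)$ half-edges of type $\theta$ with high probability.
Likewise there are $dpN/w+o(N)$ bundles, compared with $kM/w=dpN/w+O(1)$ blocks.
So \textbf{PL4} affects only $o(N)$ nodes.

Explore the two neighborhoods, revealing the matchings as they are needed.
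An unmarked half-edge leads to a uniformly random unused half-edge of the same type on the other side.
The star reached in this way has asymptotically the law prescribed in $\boldsymbol T^\star$.
A bundle whose partner has not yet been revealed leads to a uniformly random unused block, and thus to $w$ marked constraints.
From a marked constraint, each of its other $k-1$ blocks leads to a uniformly random unused bundle.
The variable that owns this bundle is biased by its number of bundles, which is proportional to its number of marked half-edges.
Hence it is asymptotically a variable star seen from a marked half-edge, as in $\boldsymbol T^\star$.
The other $w-1$ half-edges of the bundle lead to the other points of the block.

The number of steps of the exploration is bounded in probability.
Therefore, with high probability it meets no node affected by \textbf{PL4}, and the stars that it selects at random are distinct.
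Since $\cH$ has bounded degrees, with high probability the blocks that it selects at random have mutual distance greater than $4\ell+4$ in $\cH$.
Once the girth of $\cH$ also exceeds $4\ell+4$, no point or block is reached twice on this event.
The explored graph then consists of two disjoint trees with the asserted limiting law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Order the variables of each constraint of $\boldsymbol G$ uniformly and independently, and let $A$ be the resulting matrix.
Extend a codeword $y$ of $\cH$ by zero to all constraints.
The entry of $y^\top A$ at a variable is the sum of $y$ over the blocks attached to that variable, and so it vanishes.
Hence
\begin{equation}\label{eqRank}
\rk A\leq m-\delta M=m-\eta N+O(1),\qquad\text{where }\eta=\delta dp/k>0.
\end{equation}

Let $b\in\FF_2^m$ be uniformly random, and let $b'=A\sigma$ for a uniformly random assignment $\sigma$.
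Any set of constraints that, together with their variables, span a forest have linearly independent rows, because every non-empty subset of them has a variable that occurs exactly once.
So on the two neighborhoods in Lemma~\ref{Lemma_lwc} the bits of $b'$, like those of $b$, are independent and uniform.
By that lemma, Claim~\ref{Claim_tree} and Chebyshev's inequality, the empirical distributions of the neighborhoods in both instances $(A,b)$ and $(A,b')$ converge to $\thet_d$ in probability.

By \eqref{eqRank}, the probability that $b$ is within Hamming distance $2\eps N$ of the column space of $A$ is at most
$$2^{-\eta N+O(1)}\sum_{j\leq2\eps N}\binom mj.$$
This tends to zero if $\eps\in(0,\eta/3)$ is small enough.
Thus with high probability every assignment violates more than $2\eps N$ constraints of $(A,b)$.
The instance $(A,b')$ is satisfiable, so by \eqref{eqRank} it has at least $2^{N-\rk A}\geq2^{(1-d/k+2\eps)N}$ solutions for large $N$.

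Fixing suitable outcomes along a sequence $M\to\infty$, we obtain pairs of deterministic instances with $n_1<n_2<\cdots$ variables that converge to $\thet_d$ and satisfy these two bounds.
For general $n$ choose $j=j(n)\to\infty$ with $n_j=o(n)$.
Let $G_n$ and $G_n'$ consist of $\lfloor n/n_j\rfloor$ disjoint copies of the first and of the second instance of the $j$th pair, respectively, padded with $o(n)$ isolated variables.
Then $G_n,G_n'\to\thet_d$, and (i) and (ii) hold for all large $n$.
\end{proof}

\end{document}
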